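# Affine Quantization of the Harmonic Oscillator on $(-b,\infty)$: Convex Levels, Monotone Gaps, and the $b\to\infty$ Limit Uniformly in the Quantum Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affine quantization of the harmonic oscillator on $(-b,\infty)$ gives the Hamiltonian $\frac12\big(-\partial_x^2+\frac{3}{4(x+b)^2}+x^2\big)$. Its low-lying energies have been bounded numerically, and each fixed level $E_n(b)$ is known to decrease to $n+\frac12$. We prove two results on the entire spectrum. First, every $E_n(b)$ is strictly convex, and every gap $E_{n+1}(b)-E_n(b)$ decreases strictly from 2 to 1 as $b:0\to\infty$. Consequently, the spectrum is not equally spaced for any $b>0$, contrary to a statement in the literature. Convexity and gap monotonicity extend to all repulsive convex walls with nonincreasing second derivative. Second, $E_n(b)=n+\frac12+\frac38\epsilon+O(\epsilon^3)$ uniformly in $n$, where $\epsilon=b\,(b^2-2n-1)^{-3/2}$. A level of the full oscillator is therefore recovered if and only if $(b^2-2n-1)/b^{2/3}\to+\infty$. The first result comes from correlation inequalities for ordered paths, and the second from a moment relation for the probability density.

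## I. Introduction

Affine quantization (AQ) replaces the momentum, which is not self-adjoint on a half-line, by the dilation operator. For the oscillator on $(0,\infty)$, Gouba$^1$ obtained the equally spaced energies $2(n+1)$. Aremua and Gouba$^2$ then asked whether the ordinary oscillator is recovered when the endpoint is moved to $-b$ and $b\to\infty$.

Handy$^3$ answered this numerically. He produced tight bounds for low-lying levels at selected values of $b$, and proved $\frac12<E_0(b)<2$ for $b>0$. Klauder and Fantoni$^4$ have since stated that the levels stay equally spaced, with a spacing that narrows as $b$ grows.

The same differential operator appears in other contexts. With other coefficients of the inverse square term, it is the rotating harmonic oscillator.$^{5,6}$ It is also a fiber of an axisymmetric magnetic Hamiltonian. In that setting Yafaev$^7$ proved the monotone convergence of each level, and Geniet$^8$ obtained the asymptotic expansion in $1/b$ at fixed $n$. These are the strongest rigorous results known to us for the AQ levels. They do not compare different levels at finite $b$, and they do not allow $n$ to grow with $b$.

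We address both points. We prove that the narrowing described in Ref. 4 holds for every gap, while equal spacing fails for every $b>0$. We also determine how much of the oscillator spectrum is recovered at a given large $b$. Two methods are used.

### A. Positivity and Ordered Paths

Positivity arguments normally reach only the bottom of the spectrum. Convexity of a ground state energy follows from the log-concavity theorems of Brascamp and Lieb.$^9$ Monotonicity of the lowest gap in an external field is a classical use of the Griffiths–Hurst–Sherman (GHS) inequality.$^{10}$ For a bare Dirichlet wall, the excited levels are given by zeros of Hermite functions, whose monotonicity and convexity properties were studied by Elbert and Muldoon$^{11}$ through a Nicholson-type formula. We claim nothing new in that case, but know of no such formula for the AQ problem.

We treat the lowest $N$ levels as the ground state of $N$ fermions, represented by $N$ ordered paths.$^{12}$ We prove a GHS-type inequality for these paths, and a second inequality comparing $N$ paths with $N-1$. Couplings that order the distances between nonintersecting paths were used by Aggarwal and Huang.$^{13}$ The use of the Hessian of a convex action to control correlations goes back to Helffer and Sjöstrand.$^{14}$

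### B. Moments of the Probability Density

The density $\Psi^2$ satisfies a linear third order equation, which Handy$^{3,15}$ converts into a recursion for power moments. We test this equation against a non-polynomial function instead. This isolates the one moment that determines $E_n'(b)$, with an error uniform in $n$.

## II. Affine Quantization: The Hamiltonian and Its Spectrum

### A. Known Properties

Put $\chi=x+b$ and $\hbar=1$. With the dilation operator $\hat d=-i(\chi\partial_\chi+\frac12)$, the AQ kinetic term is $\hat d\chi^{-2}\hat d=-\partial_\chi^2+\frac34\chi^{-2}$. We consider, more generally, the Friedrichs (Dirichlet) realization on $L^2(0,\infty)$ of

$$\mathcal H_b=-\tfrac12\partial_\chi^2+\tfrac12(\chi-b)^2+U(\chi),\qquad b\in\mathbb R. \tag{1}$$

The wall potential $U\in C^2(0,\infty)$ is assumed to satisfy

$$U\ge0,\qquad U'\le0,\qquad U''\ge0,\qquad U''\ \text{nonincreasing}. \tag{2}$$

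The spectrum consists of simple eigenvalues $E_0(b)<E_1(b)<\cdots$, with real normalized eigenfunctions $\Psi_n$. Since $\chi$ is infinitesimally form bounded relative to $\mathcal H_0$, the eigenvalues are real analytic in $b$. We write

$$g_n(b)=E_{n+1}(b)-E_n(b).$$

The main example is the *spiked* wall $U=\gamma/(2\chi^2)$, where $\gamma=\alpha(\alpha-1)$ and $\alpha>1$. The AQ Hamiltonian has $\gamma=\frac34$ and $\alpha=\frac32$. For a spiked wall, $\chi^{-\alpha}\Psi_n$ is analytic and nonzero at the origin, and$^{1,3,7,8}$

$$E_n(0)=2n+\alpha+\tfrac12,\qquad \lim_{b\to\infty}E_n(b)=n+\tfrac12, \tag{3}$$

$$E_n'(b)=-\langle\chi-b\rangle=-\gamma\langle\chi^{-3}\rangle<0. \tag{4}$$

Here $\langle f\rangle=\int_0^\infty f\Psi_n^2\,d\chi$. These facts hold for every $\gamma>0$. The limit in Eq. (3) follows from the min-max principle, with Hermite functions cut off to $\chi>b/2$ as trial states. Equation (4) combines the Hellmann–Feynman formula with the vanishing of the mean force.

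### B. Statement of the Results

**Theorem 1.** *For any wall satisfying Eq. (2) and every $n\ge0$, the function $E_n$ is convex on $\mathbb R$, and $g_n$ is nonincreasing on $\mathbb R$.*

**Corollary 1.** *For a spiked wall, every $E_n$ is strictly convex and every $g_n$ is strictly decreasing. For all $n\ge0$ and $b>0$,*

$$1<g_n(b)<2,\qquad E_n(0)-b\sqrt{E_n(0)}<E_n(b)<E_n(0). \tag{5}$$

*For no $b>0$ is the spectrum equally spaced, even after finitely many levels are removed.*

**Theorem 2.** *For a spiked wall there are constants $\epsilon_0,C>0$, depending only on $\gamma$, with the following property. If $n\ge0$, $b>\sqrt{2n+1}$ and*

$$\epsilon\equiv\frac{b}{(b^2-2n-1)^{3/2}}\le\epsilon_0,$$

*then*

$$\Big|E_n(b)-n-\tfrac12-\tfrac{\gamma}{2}\,\epsilon\Big|\le C\epsilon^3. \tag{6}$$

**Corollary 2.** *For a spiked wall and any sequences $n_j\ge0$, $b_j>0$,*

$$E_{n_j}(b_j)-n_j-\tfrac12\to0\quad\Longleftrightarrow\quad\frac{b_j^2-2n_j-1}{b_j^{2/3}}\to+\infty. \tag{7}$$

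## III. Essentials of the Ordered Path Method

We first work with $N$ paths sampled at $J$ times, and then pass to the continuum.

### A. An Invariant Cone

Let $\Gamma$ be a symmetric positive definite $J\times J$ matrix with

$$\Gamma_{jk}\le0\quad(j\ne k),\qquad q\equiv\Gamma\mathbf 1\ge0, \tag{8}$$

where $\mathbf 1=(1,\dots,1)$. An array $\xi\in\mathbb R^{N\times J}$ has rows $\xi_1,\dots,\xi_N$, and we set $(D\xi)_i=\xi_{i+1}-\xi_i$. Inequalities and products of rows are entrywise, and a dot denotes the scalar product. Define the cone

$$K_N=\{\xi:\ 0\le\xi_1\le\xi_2\le\cdots\le\xi_N\}.$$

Call a symmetric operator $A$ *admissible* if

$$\eta\cdot A\xi=\sum_{i=1}^N\eta_i\cdot(\Gamma\xi_i+u_i\xi_i)+\sum_{i=1}^{N-1}(D\eta)_i\cdot\big(w_i(D\xi)_i\big), \tag{9}$$

with rows $u_1\ge\cdots\ge u_N\ge0$ and $w_i\ge0$. Write $A\succeq\tilde A$ if $u_i\ge\tilde u_i$ and $w_i\ge\tilde w_i$ for all $i$. In that case $\eta\cdot(A-\tilde A)\xi\ge0$ for all $\eta,\xi\in K_N$.

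**Lemma 1.** *Let $A(s)$ and $\tilde A(s)$ be admissible and let $F(s)\in K_N$, all continuous in $s\ge0$.*

*(a) If $\dot\xi=-A\xi+F$ and $\xi(0)\in K_N$, then $\xi(s)\in K_N$.*

*(b) Suppose also that $\dot{\tilde\xi}=-\tilde A\tilde\xi+F$, that $\xi(0)=\tilde\xi(0)=0$, and that $A\succeq\tilde A$ at all times. Then $\ell\cdot\xi(s)\le\ell\cdot\tilde\xi(s)$ for every $\ell\in K_N$.*

*Proof.* (a) In the coordinates $y_0=\xi_1$ and $y_i=(D\xi)_i$, the cone is the nonnegative orthant. With $w_0=w_N=0$, the equations read

$$\dot y_0=-\Gamma y_0-u_1y_0+w_1y_1+F_1,$$

$$\begin{aligned}\dot y_i={}&-\Gamma y_i-(u_{i+1}+2w_i)y_i+w_{i-1}y_{i-1}+w_{i+1}y_{i+1}\\&+(u_i-u_{i+1})(y_0+\cdots+y_{i-1})+(DF)_i,\qquad 1\le i<N.\end{aligned}$$

All off-diagonal coefficients and all source terms are nonnegative. Such a linear system preserves the orthant.

(b) Fix $s$, and solve $\dot\eta=A\eta$ on $[0,s]$ with $\eta(s)=\ell$. Part (a), applied in reversed time, gives $\eta\in K_N$. It also gives $\tilde\xi\in K_N$. Since $A$ is symmetric,

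$$\frac{d}{dv}\Big[\eta(v)\cdot\big(\tilde\xi(v)-\xi(v)\big)\Big]=\eta\cdot(A-\tilde A)\tilde\xi\ge0.$$

Integrating over $[0,s]$ proves the claim. ∎

### B. The Discrete Action and Its Langevin Dynamics

Let $V\in C^2(\mathbb R)$ be nonnegative, with $V''$ bounded, nonnegative and nonincreasing. It will approximate the wall. Let $W(y)=\sigma y^{-2}$ with $\sigma>0$. On the open convex set $\mathcal O_N=\{z:Dz>0\}$, define

$$S_N(z)=\frac12\sum_i z_i\cdot\Gamma z_i+\sum_{i,j}V(z_{ij})+\sum_{i<N,\,j}W\big((Dz)_{ij}\big). \tag{10}$$

Let $\mu_N^h$ be the probability measure on $\mathcal O_N$ with density proportional to $e^{-S_N(z)+h\cdot z}$. The array $\mathbf q=(q,\dots,q)$ lies in $K_N$, and the choice $h=b\mathbf q$ centers the Gaussian factor at $b$. Accordingly, set $Z_0=1$ and

$$Z_N(b)=e^{-Nb^2q\cdot\mathbf 1/2}\int_{\mathcal O_N}e^{-S_N(z)+b\,\mathbf q\cdot z}\,dz. \tag{11}$$

For each $h$, using the same Brownian motion $B$, solve

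$$dz^h=\big(-\nabla S_N(z^h)+h\big)\,ds+\sqrt2\,dB,\qquad z^h_{ij}(0)=i. \tag{12}$$

Appendix A shows that $z^h$ remains in $\mathcal O_N$ for all time, and that

$$\lim_{s\to\infty}\mathbb E\,z^h(s)=\int z\,d\mu_N^h. \tag{13}$$

The Hessian of $S_N$ has the form of Eq. (9), with $u_i=V''(z_i)$ and $w_i=W''((Dz)_i)$. It is admissible because the rows of $z$ are ordered. Its average $A[z,z']$ over the segment from $z$ to $z'$ is therefore admissible too. Since $V''$ and $W''$ are nonincreasing,

$$\tilde z-z\in K_N,\quad \tilde z'-z'\in K_N\quad\Longrightarrow\quad A[z,z']\succeq A[\tilde z,\tilde z']. \tag{14}$$

The noise cancels in the difference $\xi=z^{h+k}-z^h$, leaving

$$\dot\xi=-A[z^h,z^{h+k}]\,\xi+k,\qquad\xi(0)=0. \tag{15}$$

By Lemma 1(a),

$$k\in K_N\quad\Longrightarrow\quad z^{h+k}(s)-z^h(s)\in K_N. \tag{16}$$

### C. Two Correlation Inequalities

**Lemma 2.** *(a) For $\ell,\ell'\in K_N$, the covariance of $\ell\cdot z$ and $\ell'\cdot z$ under $\mu_N^{b\mathbf q}$ is nondecreasing in $b$.*

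*(b) The function $\log Z_N(b)-\log Z_{N-1}(b)$ is concave.*

*Proof.* Fix $b<b'$.

(a) For $\theta>0$, let

$$\xi=z^{b\mathbf q+\theta\ell'}-z^{b\mathbf q},\qquad\tilde\xi=z^{b'\mathbf q+\theta\ell'}-z^{b'\mathbf q}.$$

Both satisfy Eq. (15) with source $\theta\ell'$. By Eqs. (16) and (14), their operators obey $A\succeq\tilde A$. Lemma 1(b) gives $\ell\cdot\xi\le\ell\cdot\tilde\xi$. Take expectations, let $s\to\infty$, divide by $\theta$, and let $\theta\to0$. The two sides converge to the covariances at $b$ and at $b'$.

(b) Write $z^b$ for $z^{b\mathbf q}$, and $\pi z^b$ for its first $N-1$ rows. Let $\hat z^b$ be the solution for $N-1$ paths, driven by the first $N-1$ rows of $B$. For $N=1$ these last two arrays are empty.

The array $\pi z^b$ obeys the same equation as $\hat z^b$, except for an additional drift $W'((Dz^b)_{N-1})<0$ in its top row. Thus $\hat z^b-\pi z^b$ satisfies an equation of the type in Lemma 1. Its source is nonnegative and supported in the top row, so it lies in $K_{N-1}$. Hence

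$$\hat z^b-\pi z^b\in K_{N-1},\qquad \hat z^{b'}-\pi z^{b'}\in K_{N-1}. \tag{17}$$

Let $\xi=z^{b'}-z^b$. Form $\tilde\xi$ by appending to $\hat z^{b'}-\hat z^b$ the $N$-th row

$$\tilde\xi_N(s)=(b'-b)(1-e^{-s\Gamma})\mathbf 1.$$

This row is the response of a path that feels neither the wall nor the other paths.

Both $\xi$ and $\tilde\xi$ solve the equations of Lemma 1 with $F=(b'-b)\mathbf q$. The operator for $\xi$ is $A=A[z^b,z^{b'}]$. The operator $\tilde A$ has the coefficients of $A[\hat z^b,\hat z^{b'}]$, extended by $\tilde u_N=0$ and $\tilde w_{N-1}=0$. It is admissible, and Eq. (17) gives $A\succeq\tilde A$. Therefore $\mathbf q\cdot\xi\le\mathbf q\cdot\tilde\xi$.

Set $M_N(b)=\int\mathbf q\cdot z\,d\mu_N^{b\mathbf q}$ and $M_0=0$. Equation (13) now yields

$$M_N(b')-M_N(b)\le M_{N-1}(b')-M_{N-1}(b)+(b'-b)\,q\cdot\mathbf 1.$$

Since $(\log Z_N)'=M_N-Nb\,q\cdot\mathbf 1$, the derivative of $\log Z_N-\log Z_{N-1}$ is nonincreasing. ∎

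### D. The Continuum Limit: Proof of Theorem 1

Let $\chi_1(t),\dots,\chi_N(t)$ be independent stationary Ornstein–Uhlenbeck processes with mean $b$ and covariance $\frac12e^{-|t-t'|}$. Fix a positive integer $T$, and sample the processes on $[-T,T]$ with spacing $\tau=2^{-r}$.

With $a=e^{-\tau}$, the inverse covariance of each sampled path is $2/(1-a^2)$ times the tridiagonal matrix with diagonal $(1,1+a^2,\dots,1+a^2,1)$ and off-diagonal entries $-a$. This matrix satisfies Eq. (8), and we take it as $\Gamma$.

Next we approximate the wall. Keep $U$ on $[1/k,\infty)$, and continue it to the left by its second order Taylor polynomial at $1/k$. Add $k\,p(\chi)$, where $p\in C^2(\mathbb R)$ vanishes for $\chi\ge0$ and has $p''=\min(1,|\chi|)$ for $\chi<0$. Call the result $U_k$. By Eq. (2), $V=\tau U_k$ meets the conditions of Sec. III B. Moreover, $U_k\to\infty$ on $\chi<0$.

Let $\sigma\to0$, then $\tau\to0$, then $k\to\infty$. The non-Gaussian factor of the density, including the indicator of $\mathcal O_N$, is bounded by 1. It converges almost surely to

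$$\mathcal F_T=\mathbf 1\{0<\chi_1<\cdots<\chi_N\ \text{on }[-T,T]\}\,\exp\Big(-\sum_i\int_{-T}^TU(\chi_i(t))\,dt\Big).$$

Here we use that the minimum of $\chi_1$, or of $\chi_{i+1}-\chi_i$, equals zero with probability zero.

The Gaussian normalization does not depend on $b$. By dominated convergence, Lemma 2(b) therefore holds for $Z_{N,T}(b)\equiv\mathbb E\,\mathcal F_T$. Let $Y=\sum_i\chi_i$. At a grid time, $Y(t)$ has the form $\ell\cdot z$ with $\ell\in K_N$. By Lemma 2(a), the covariance of $Y(0)$ and $Y(t)$ under the normalized weight $\mathcal F_T$ is nondecreasing in $b$, for integers $0\le t\le T$.

By the Feynman–Kac and Karlin–McGregor$^{12}$ formulas, these paths are governed by the kernel $\det[e^{-t\mathcal H_b}(\chi_i,\chi_j')]$ on the chamber $0<\chi_1<\cdots<\chi_N$. Its generator $\mathbf H$ is the Hamiltonian of $N$ noninteracting fermions, and its eigenfunctions are the Slater determinants of the $\Psi_n$. In particular,

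$$Z_{N,T}(b)=e^{NT}\langle\Omega|e^{-2T\mathbf H}|\Omega\rangle,\qquad\Omega=\prod_i\pi^{-1/4}e^{-(\chi_i-b)^2/2}. \tag{18}$$

The ground state of $\mathbf H$ has energy $\Lambda=E_0+\cdots+E_{N-1}$. It has one sign on the chamber, so its overlap with $\Omega$ is nonzero. Hence

$$E_{N-1}(b)-\tfrac12=-\lim_{T\to\infty}\frac1{2T}\log\frac{Z_{N,T}(b)}{Z_{N-1,T}(b)}.$$

This is a pointwise limit of convex functions, so $E_{N-1}$ is convex.

As $T\to\infty$, the vector $e^{-T(\mathbf H-\Lambda)}\Omega$ converges to a nonzero multiple of the ground state. The convergence holds in the form norm, which controls multiplication by $Y$. The covariance of $Y(0)$ and $Y(t)$ therefore converges to its ground state value. Since $Y$ is a one-body operator, this value is

$$\mathcal C_b(t)=\sum_{k<N\le l}|\langle\Psi_l|\chi|\Psi_k\rangle|^2\,e^{-t(E_l-E_k)}. \tag{19}$$

The coefficients are summable. The smallest exponent is $g_{N-1}(b)$, and its coefficient is nonzero by Appendix B. Thus

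$$g_{N-1}(b)=-\lim_{t\to\infty}t^{-1}\log\mathcal C_b(t).$$

For each integer $t\ge0$, $\mathcal C_b(t)$ is nondecreasing in $b$. Hence $g_{N-1}$ is nonincreasing. Since $N\ge1$ was arbitrary, Theorem 1 follows. ∎

### E. The Level Spacing: Proof of Corollary 1

By Eq. (3), $E_n$ is not affine, while $g_n(0)=2$ and $g_n(\infty)=1$. An analytic convex function that is not affine is strictly convex. An analytic monotone function that is not constant is strictly monotone. This proves the strictness assertions and the bounds on $g_n$.

At $b=0$ the virial theorem gives $\langle\chi^2\rangle=E_n(0)$, so $E_n'(0)=-\langle\chi\rangle\ge-\sqrt{E_n(0)}$. A strictly convex function lies above its tangent, which gives the lower bound on $E_n$. The upper bound follows from Eq. (4).

These bounds imply $E_n(b)/n\to2$ at fixed $b$. If $g_n(b)$ were constant for large $n$, it would have to equal 2. This contradicts $g_n(b)<2$. ∎

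## IV. The $\Psi^2$ Moment Representation for Large $b$

We now take a spiked wall. All constants in this section depend only on $\gamma$.

### A. The Moment Relation

Suppose $b>0$ and $\Delta\equiv b^2-2E_n(b)>0$. Note that $\Delta<b^2$. The eigenvalue equation is

$$\Psi''=R\Psi,\qquad R=\gamma\chi^{-2}+P,\qquad P(\chi)=\chi^2-2b\chi+\Delta.$$

The density $\rho=\Psi^2$ satisfies$^{3,15}$ $\rho'''=4R\rho'+2R'\rho$. Let $f$ be smooth and vanish near the origin, with polynomially bounded derivatives. Integration by parts gives

$$\langle\mathcal Tf\rangle+\langle\mathcal Rf\rangle=0, \tag{20}$$

where

$$\mathcal Tf=-4Pf'-2P'f,\qquad\mathcal Rf=f'''-4\gamma\chi^{-2}f'+4\gamma\chi^{-3}f.$$

Define

$$m=\langle\chi^{-3}\rangle,\qquad m_0=\frac{3b^2-\Delta}{2\Delta^{5/2}},\qquad\hat\epsilon=\frac b{\Delta^{3/2}},\qquad L=\frac{\Delta}{4b}.$$

Then $\Delta L^2=1/(16\hat\epsilon^2)$. The next two subsections prove

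$$|m-m_0|\le C\hat\epsilon^{\,2}\,m. \tag{21}$$

### B. Selection of the Test Function

Direct calculation gives

$$\mathcal T\chi^{-1}=4\Delta\chi^{-2}-4b\chi^{-1},\qquad\mathcal T\chi^{-2}=8\Delta\chi^{-3}-12b\chi^{-2}+4\chi^{-1},$$

and, for $s\ge0$,

$$\mathcal T\frac1{\chi+s}=-4\sqrt{P(-s)}\;\partial_s\frac{\sqrt{P(-s)}}{\chi+s}.$$

Consequently,

$$G(\chi)\equiv\int_0^\infty\frac{ds}{(\chi+s)\sqrt{P(-s)}}\qquad\text{satisfies}\qquad\mathcal TG=4\sqrt\Delta\,\chi^{-1}-4.$$

Combining these three functions, we find that

$$f=\frac1{8\Delta\chi^2}+\frac{3b}{8\Delta^2\chi}+\frac{m_0}4\,G\qquad\text{satisfies}\qquad\mathcal Tf=\chi^{-3}-m_0. \tag{22}$$

Since $P(-s)\ge2bs$, we have $G\le\pi/\sqrt{2b\chi}$. For $\chi\ge L/4$, the three terms of $f$ are thus at most $32\hat\epsilon^2$, $6\hat\epsilon^2$ and $4\hat\epsilon^2$. Each term $\phi$ also obeys $|\phi^{(j)}|\le(j+1)!\,\chi^{-j}\phi$.

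Fix a smooth function $\zeta$ that vanishes on $(-\infty,\frac14]$ and equals 1 on $[\frac12,\infty)$. Put $\tilde f(\chi)=\zeta(\chi/L)f(\chi)$. For all $\chi>0$,

$$|\tilde f^{(j)}|\le C\hat\epsilon^2\chi^{-j}\quad(0\le j\le3),\qquad\text{and hence}\qquad|\mathcal R\tilde f|\le C\hat\epsilon^2\chi^{-3}.$$

On $(0,L]$ we have $\Delta/2\le P\le\Delta$ and $|P'|\le\Delta/(2L)$. As $\tilde f$ vanishes below $L/4$, it follows that $|\mathcal T\tilde f|\le C\hat\epsilon^2\Delta/L\le CL^{-3}$ there. Also $m_0\le L^{-3}$, because $\Delta<b^2$.

Therefore $\mathcal T\tilde f-(\chi^{-3}-m_0)$ vanishes for $\chi\ge L/2$, and is bounded by $C\chi^{-3}$ for $\chi<L/2$. Applying Eq. (20) to $\tilde f$ gives

$$|m-m_0|\le C\hat\epsilon^2m+C\int_0^{L/2}\chi^{-3}\Psi^2\,d\chi. \tag{23}$$

### C. The Region Near the Endpoint

Let $y=\chi^\alpha\cosh\kappa\chi$, where $\kappa>0$ and $(2\alpha+1)\kappa^2=\Delta/2$. On $(0,L]$,

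$$\frac{y''}y=\frac\gamma{\chi^2}+\frac{2\alpha\kappa\tanh\kappa\chi}\chi+\kappa^2\le\frac\gamma{\chi^2}+\frac\Delta2\le R.$$

Choose $\Psi>0$ near the origin. The Wronskian $\Psi'y-\Psi y'$ vanishes at $0$, and it is nondecreasing as long as $\Psi>0$. Hence $\Psi/y$ is positive and nondecreasing on $(0,L]$. Bounding $m$ from below by the contribution of $(3L/4,L)$, we obtain

$$\frac1m\int_0^{L/2}\chi^{-3}\Psi^2\,d\chi\le\frac{\cosh^2(\kappa L/2)\int_0^{L/2}\chi^{2\alpha-3}d\chi}{\cosh^2(3\kappa L/4)\int_{3L/4}^L\chi^{2\alpha-3}d\chi}\le Ce^{-\kappa L/2}.$$

The integral in the numerator converges because $\alpha>1$. Since $\kappa L$ is a constant multiple of $1/\hat\epsilon$, the right side is at most $C\hat\epsilon^2$. Together with Eq. (23), this proves Eq. (21).

### D. Integration in $b$: Proof of Theorem 2 and Corollary 2

Fix $n$. Put $\Delta_0=b^2-2n-1$ and $\delta=E_n(b)-n-\frac12>0$, so that $\Delta=\Delta_0-2\delta$. On $b>\sqrt{2n+1}$, the variable $\epsilon=b\Delta_0^{-3/2}$ decreases from $\infty$ to $0$, and

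$$-\frac{d\epsilon}{db}=\frac{3b^2-\Delta_0}{\Delta_0^{5/2}},\qquad\frac1{\Delta_0}\le\epsilon.$$

Regard $\delta$ as a function of $\epsilon$. By Eq. (3), $\delta\to0$ as $\epsilon\to0$.

Suppose that $\delta\le1$ and $\epsilon\le\epsilon_0$, where $\epsilon_0\le\frac14$ is small and independent of $n$. Then $0\le1-\Delta/\Delta_0\le2\delta\epsilon\le\frac12$. It follows that $\Delta>0$, that $\hat\epsilon\le C\epsilon$, and that

$$m_0=-\tfrac12\,\frac{d\epsilon}{db}\,\big(1+O(\delta\epsilon)\big).$$

Equation (21) gives $m=m_0(1+O(\epsilon^2))$. By Eq. (4),

$$\frac{d\delta}{d\epsilon}=\frac\gamma2\Big(1+O(\epsilon^2+\delta\epsilon)\Big), \tag{24}$$

with constants independent of $n$.

Decrease $\epsilon_0$ so that $\gamma\epsilon_0<1$ and the right side of Eq. (24) lies between $\gamma/4$ and $\gamma$. Integrating from $\epsilon=0$ gives

$$\gamma\epsilon/4\le\delta\le\gamma\epsilon<1 \tag{25}$$

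for as long as $\delta\le1$ and $\epsilon\le\epsilon_0$. By continuity, Eq. (25) holds on all of $(0,\epsilon_0]$. The error in Eq. (24) is then $O(\epsilon^2)$, and a second integration proves Theorem 2. ∎

For Corollary 2, let $b_*(n)$ be the value of $b$ at which $\epsilon=\epsilon_0$. If $b\le b_*(n)$, Eqs. (4) and (25) give $\delta\ge\gamma\epsilon_0/4$. If $b\ge b_*(n)$, Eq. (25) applies directly. Thus $\delta\to0$ along a sequence exactly when $\Delta_0$ is eventually positive and $\epsilon\to0$. Since $\epsilon^{-2/3}=\Delta_0b^{-2/3}$, this is Eq. (7). ∎

### E. Comparison with Earlier Results

For $\gamma=\frac34$ and fixed $n$, Eq. (6) reduces to

$$E_n(b)=n+\tfrac12+\tfrac38b^{-2}+\tfrac9{16}(2n+1)b^{-4}+O(b^{-6}).$$

This is the beginning of the expansion of Ref. 8. When $n$ is comparable to $b^2$, all terms in the expansion of $\epsilon$ in $1/b$ have the same order. No finite truncation then gives the correct leading shift, whereas Eq. (6) does.

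At $b=10$, the expression $\frac38\epsilon$ equals $0.0038070$ for $n=0$ and $0.0041813$ for $n=3$. The corresponding shifts published in Table V of Ref. 3 are $0.0038074$ and $0.0041819$.

## V. Conclusion

Every level of the AQ oscillator follows a strictly convex curve from $2n+2$ to $n+\frac12$, and every gap contracts strictly from 2 to 1. Equal spacing occurs only at the two ends of this deformation. At large $b$, the oscillator spectrum is recovered up to $n\approx b^2/2$. The recovery fails when $n$ comes within order $b^{2/3}$ of that value.

We have not evaluated the constants in Theorem 2, so the bounds of Ref. 3 remain the better numerical estimates at the points tabulated there. By convexity, those bounds also control intermediate values of $b$: chords give upper bounds, and their extensions give lower bounds. The same tables suggest that $g_n(b)$ increases with $n$ at fixed $b>0$. That statement is not proved here.

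## VI. Appendix

### A. The Langevin Process

Let $S=S_N-h\cdot z$. Constants here may depend on all parameters of the discrete model. The function $S$ is uniformly convex on $\mathcal O_N$, and it tends to $+\infty$ at the boundary and at infinity. In particular, $|z|\le C(1+|\nabla S|)$.

Take the array $e_{ij}=i$. Since $V'$ grows at most linearly,

$$e\cdot\nabla S=-2\sigma\sum_{i<N,\,j}(Dz)_{ij}^{-3}+O(1+|z|).$$

Thus $\sum(Dz)_{ij}^{-3}\le C(1+|\nabla S|)$, and

$$\operatorname{tr}\nabla^2S\le C\Big(1+\sum(Dz)_{ij}^{-4}\Big)\le C(1+|\nabla S|)^{4/3}.$$

The generator of Eq. (12), applied to $S$, gives $\operatorname{tr}\nabla^2S-|\nabla S|^2$, which is therefore bounded above. By Itô's formula, the probability that $S$ reaches a large level $\lambda$ before time $s$ is $O((1+s)/\lambda)$. Since the drift is locally Lipschitz, there is a unique strong solution, and it never leaves $\mathcal O_N$.

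As for any nonexplosive gradient diffusion, $\mu_N^h$ is reversible and invariant. By uniform convexity, two solutions with the same noise and the same $h$ satisfy $|z(s)-z'(s)|\le e^{-cs}|z(0)-z'(0)|$ for some $c>0$. Taking $z'(0)$ with law $\mu_N^h$ proves Eq. (13).

### B. The Dipole Element Between Consecutive States Is Nonzero

We use the known fact$^{16}$ that consecutive eigenfunctions have a Wronskian of one sign, and include its proof. Take $\Psi_n$ and $\Psi_{n+1}$ positive for large $\chi$, and let

$$\mathcal W=\Psi_n\Psi_{n+1}'-\Psi_n'\Psi_{n+1},\qquad\text{so that}\qquad\mathcal W'=-2g_n\Psi_n\Psi_{n+1}.$$

Both $\mathcal W$ and $\mathcal W'$ are integrable, so $\mathcal W(\infty)=0$. Orthogonality then gives $\mathcal W(0^+)=0$.

The critical points of $\mathcal W$ are the zeros of $\Psi_n\Psi_{n+1}$. By Sturm's theorem these zeros are simple and interlace strictly, and the largest belongs to $\Psi_{n+1}$. It follows that $\mathcal W>0$ at every critical point, and hence on all of $(0,\infty)$. Integration by parts gives

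$$2g_n\,\langle\Psi_{n+1}|\chi|\Psi_n\rangle=\int_0^\infty\mathcal W\,d\chi>0.$$

## VII. References

1. L. Gouba, *Affine quantization on the half line*, J. High Energy Phys. Gravit. Cosmol. **7**, 352 (2021).
2. I. Aremua and L. Gouba, *Solving oscillations problems through affine quantization*, arXiv:2012.14784.
3. C. R. Handy, *Affine quantization of the harmonic oscillator on the semi-bounded domain $(-b,\infty)$ for $b:0\to\infty$*, arXiv:2111.10700. See also C. R. Handy and J. R. Klauder, arXiv:2108.00289.
4. J. R. Klauder and R. Fantoni, *The magnificent realm of affine quantization: valid results for particles, fields, and gravity*, arXiv:2303.13792, text following Eq. (4.6).
5. D. Masson, *The rotating harmonic oscillator eigenvalue problem. I*, J. Math. Phys. **24**, 2074 (1983).
6. F. M. Fernández, *The rotating harmonic oscillator revisited*, arXiv:2007.11695.
7. D. Yafaev, *On spectral properties of translationally invariant magnetic Schrödinger operators*, Ann. Henri Poincaré **9**, 181 (2008).
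8. P. Geniet, *On a quantum Hamiltonian in a unitary magnetic field with axisymmetric potential*, arXiv:1806.10479.
9. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
10. R. S. Ellis, J. L. Monroe and C. M. Newman, *The GHS and other correlation inequalities for a class of even ferromagnets*, Commun. Math. Phys. **46**, 167 (1976).
11. Á. Elbert and M. E. Muldoon, *Inequalities and monotonicity properties for zeros of Hermite functions*, Proc. Roy. Soc. Edinburgh A **129**, 57 (1999).
12. S. Karlin and J. McGregor, *Coincidence probabilities*, Pacific J. Math. **9**, 1141 (1959).
13. A. Aggarwal and J. Huang, *Strong characterization for the Airy line ensemble*, arXiv:2308.11908, Proposition 5.1.
14. B. Helffer and J. Sjöstrand, *On the correlation for Kac-like models in the convex case*, J. Stat. Phys. **74**, 349 (1994).
15. C. R. Handy, *Moment method quantization of a linear differential eigenvalue equation for $|\Psi|^2$*, Phys. Rev. A **36**, 4411 (1987).
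16. V. E. Adler, *A modification of Crum's method*, Theor. Math. Phys. **101**, 1381 (1994).
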